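# Heights on translates of subtori by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Philippon and Sombra bounded from below the height on a translate $X$ of a subtorus of $\mathbb G_m^N$, in terms of its obstruction degree in the smallest torsion variety $U_X$ containing it. We give a short proof of their theorem, based on a dimension count and on the additivity of weighted degrees. It uses no mixed volumes, no lattice covolumes and no formula for the degree of a subtorus. It also replaces the constant $N^{-3/2}2^{-N}$ by $1/\dim U_X$, which is optimal.

**Résumé.** Nous donnons une preuve courte de la minoration de Philippon et Sombra pour la hauteur sur un translaté de sous-tore $X$. Elle repose sur un calcul de dimensions et fournit la constante optimale $1/\dim U_X$.

## 1. Introduction and results

A translate of a subtorus of $\mathbb G_m^N=(\overline{\mathbb Q}^\times)^N$ can consist of points of very small height without being a torsion variety, as the point $2^{1/k}\in\mathbb G_m$ shows. A lower bound for the height on such a variety must therefore involve its field of definition. The conjectures of F. Amoroso and S. David [AD03] predict that the geometry enters through an obstruction degree. P. Philippon and M. Sombra [PS08] proved a bound of this shape, in which the field and the geometry contribute separate factors.

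We embed $\mathbb G_m^N$ in $\mathbb P^N$ by $x\mapsto(1:x_1:\dots:x_N)$. Varieties are irreducible over $\overline{\mathbb Q}$, and their degrees are those of their closures in $\mathbb P^N$. We write $h$ for the absolute logarithmic Weil height. The *absolute minimum* of a variety $X\subset\mathbb G_m^N$ is
$$\hat\mu^{\rm abs}(X):=\inf_{\zeta\in X}h(\zeta).$$
It is at most the essential minimum, so all the bounds below apply to the latter as well.

A *torsion variety* is a translate of a subtorus by a point of finite order, and $U_X$ denotes the smallest one containing $X$. The *obstruction degree* $\omega_{\overline{\mathbb Q}}(X;U_X)$ is the least degree of an effective divisor of $U_X$ whose support contains $X$. It is $\infty$ if $X=U_X$. For a field $K\subset\overline{\mathbb Q}$, let $m(K)$ be the infimum of the heights of the elements of $K^\times$ that are not roots of unity.

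**Theorem 1.1.** *Let $X\subset\mathbb G_m^N$ be a translate of a subtorus, defined over a field $K\subset\overline{\mathbb Q}$. Suppose that $X$ is not a torsion variety, and put $p:=\dim U_X$. Then*
$$\hat\mu^{\rm abs}(X)\ \ge\ \frac1p\cdot m(K)\cdot\frac{\deg U_X}{\omega_{\overline{\mathbb Q}}(X;U_X)}.$$

The main theorem of [PS08] is this inequality for number fields, with the constant $N^{-3/2}2^{-N}$ in place of $1/p$. It follows from Theorem 1.1, because $p\le N$ and because its right-hand side is zero when $X$ is a torsion variety. The constant $1/p$ is optimal for every $p$ and every number field (Example 3.1).

The two applications given in [PS08] improve accordingly. The first uses the bounds
$$m(K)\ge\frac12\log\frac{1+\sqrt5}2\quad(K\text{ totally real}),\qquad m(K)\ge\frac{\log5}{12}\quad(K/\mathbb Q\text{ abelian}),\tag{1}$$
due respectively to A. Schinzel [Sch73] and to Amoroso and R. Dvornicich [ADv00].

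**Corollary 1.2.** *Let $X\subset\mathbb G_m^N$ be a translate of a subtorus defined over $K$. If $K$ is totally real or abelian over $\mathbb Q$, then*
$$\hat\mu^{\rm abs}(X)\ge\frac{\log5}{12N}\cdot\frac{\deg U_X}{\omega_{\overline{\mathbb Q}}(X;U_X)}.$$
*If $K$ is a CM field and $Y:=X\cdot\overline X$ is the product of $X$ with its complex conjugate, then*
$$\hat\mu^{\rm abs}(X)\ge\frac1{4N}\log\Big(\frac{1+\sqrt5}2\Big)\cdot\frac{\deg U_Y}{\omega_{\overline{\mathbb Q}}(Y;U_Y)}.$$

The second application extends an inequality of D. Bertrand [Ber95] for points. It appears in [PS08] with the constant $2^{-N}N^{-2}$.

**Corollary 1.3.** *Under the hypotheses of Theorem 1.1, and with $n:=\dim X$,*
$$\hat\mu^{\rm abs}(X)\ge\frac1p\cdot m(K)\cdot\Big(\frac{\deg U_X}{\deg X}\Big)^{1/(p-n)}.$$

The proof in [PS08] first shows that a binomial realizes the obstruction degree, using the Bernstein–Kushnirenko theorem and the monotonicity of mixed volumes. It then compares degrees of subtori with covolumes of lattices, and estimates heights through an orthogonal projection. Another way to handle the degree of the ambient subtorus is G. Rémond's transfer lemma ([AAS25, § 5], refining the toric case of [Rém17, Thm. 3.7]). That lemma passes to $\mathbb G_m^p$ through an isogeny. It too relies on comparing the degree of a subtorus with the minors of its lattice, and it costs a factor $\binom Np$.

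Here no degree is computed, and the divisor is left as it is. Given $\zeta\in X$, we measure a regular function on $U_X$ by the height of the list of its monomials evaluated at $\zeta$. This measure is additive under products and invariant under translations. It is at least $m(K)$ for the equation of a hypersurface $W$ containing $X$, and at most $d\,h(\zeta)$ for a polynomial of degree $d$. By linear algebra, some polynomial of degree at most $d$ vanishes on about $d\deg U_X/(p\deg W)$ translates of $W$ without vanishing on $U_X$. Comparing the two estimates gives the theorem.

The ingredients have known sources. The dimension count is the one in the usual proof of Siu's bigness criterion [Laz04, Thm. 2.2.15], and Hilbert functions of unions of translates were applied to heights by Amoroso and E. Viada [AV09]. Our measure is the toric height attached to a Newton polytope (see [Mai00, § 8.2]), and its additivity is a form of Ostrowski's theorem on the Newton polytope of a product. The two observations behind Lemma 2.3 also occur in [PS08, §§ 3–4], and the one on supports goes back at least to M. Laurent [Lau84]. What is new, to our knowledge, is their combination and the resulting constant. We use no result of [PS08].

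Section 2 contains three lemmas. In § 3 we deduce the theorem and its corollaries, and give the extremal example.

## 2. Divisors and heights in torsion varieties

We take for granted the product formula, the linear independence of distinct characters of a group, and the structure of algebraic subgroups of a torus [BG06, § 3.2]. In particular, each such subgroup is a finite union of torsion varieties.

### 2.1. The geometric setting

For a variety $V\subset\mathbb G_m^N$, let $H_V(d)$ be the dimension of the space of restrictions to $V$ of polynomials of degree at most $d$ in $x_1,\dots,x_N$. This is the Hilbert function of the closure of $V$. By the definition of the degree through the Hilbert polynomial [Har77, § I.7],
$$H_V(d)\sim\deg V\cdot\frac{d^{\dim V}}{(\dim V)!}\qquad(d\to\infty).\tag{2}$$
Translations of $\mathbb G_m^N$ only rescale the variables, so they preserve $H_V$.

Let $U$ be a torsion variety of dimension $p\ge1$. Fix an isomorphism of varieties
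$$\varphi:\mathbb G_m^p\to U,\qquad t\mapsto(\xi_1t^{b_1},\dots,\xi_Nt^{b_N}),$$
where the $\xi_i$ are roots of unity and the vectors $b_i$ generate $\mathbb Z^p$. Through $\varphi$, the regular functions on $U$ form the factorial ring $R:=\overline{\mathbb Q}[t_1^{\pm1},\dots,t_p^{\pm1}]$. The *support* $\operatorname{Supp}F\subset\mathbb Z^p$ of $F\in R$ is the set of exponents occurring in $F$.

Put $R_d:=\{P\circ\varphi:\deg P\le d\}$. This space has dimension $H_U(d)$. A basis consists of the monomials $t^a$ with $a\in A_d$, where $A_d$ is the set of sums of $d$ terms taken from $\{0,b_1,\dots,b_N\}$.

**Lemma 2.1.** *Let $W$ be an irreducible hypersurface of $U$, and let $f\in R$ be an irreducible equation of $\varphi^{-1}(W)$. Let $k,d\ge1$ be integers with $kH_W(d)<H_U(d)$. Then some nonzero $F\in R_d$ factors in $R$ as*
$$F=g\,f_1\cdots f_k,\qquad\operatorname{Supp}f_i=\operatorname{Supp}f\quad(1\le i\le k).$$

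*Proof.* For $u\in\mathbb G_m^p$, the Laurent polynomial $f(u^{-1}t)$ is irreducible and has the same support as $f$. It defines, through $\varphi$, the translate $(u^{b_1},\dots,u^{b_N})W$ of $W$. These translates cover $U$, so infinitely many of them are distinct. Choose $k$ distinct ones, with equations $f_1,\dots,f_k$ of this form.

Vanishing on one translate imposes $H_W(d)$ linear conditions on $R_d$. Since $kH_W(d)<\dim R_d$, some nonzero $F\in R_d$ vanishes on all $k$ of them. The $f_i$ are pairwise non-associate primes dividing $F$, so their product divides $F$. ∎

### 2.2. Arithmetic properties

Fix $\tau\in\mathbb G_m^p$ and a number field $L$ containing its coordinates. For a place $v$ of $L$, let $|\cdot|_v$ extend the usual absolute value of $\mathbb Q_v$, and put $n_v:=[L_v:\mathbb Q_v]/[L:\mathbb Q]$. For nonzero $F\in R$ define
$$\delta_v(F):=\max_{a\in\operatorname{Supp}F}\log|\tau^a|_v,\qquad h_\tau(F):=\sum_vn_v\,\delta_v(F).$$
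Thus $h_\tau(F)$ is the Weil height of the projective point $(\tau^a)_{a\in\operatorname{Supp}F}$. It is nonnegative and depends on $F$ only through its support.

**Lemma 2.2.** *Let $F,G\in R$ be nonzero. Then:*

(a) $h_\tau(FG)=h_\tau(F)+h_\tau(G)$;

(b) $h_\tau(F)\ge h(\tau^{a-a'})$ *for all $a,a'\in\operatorname{Supp}F$*;

(c) $h_\tau(F)\le d\,h(\varphi(\tau))$ *if $F\in R_d$.*

*Proof.* (a) The number $\delta_v(F)$ is the weighted degree of $F$ when $t_i$ is given the real weight $\log|\tau_i|_v$. As $R$ is a domain, the parts of highest weight of $F$ and $G$ have nonzero product. Hence $\delta_v(FG)=\delta_v(F)+\delta_v(G)$, and we sum over $v$.

(b) Keeping only $a$ and $a'$ in each maximum gives $h_\tau(F)\ge h(\tau^a:\tau^{a'})=h(\tau^{a-a'})$.

(c) Since $\operatorname{Supp}F\subset A_d$, we have $\delta_v(F)\le d\max(0,\log|\tau^{b_1}|_v,\dots,\log|\tau^{b_N}|_v)$. Summing over $v$ gives $h_\tau(F)\le d\,h(\tau^{b_1},\dots,\tau^{b_N})$. This last height equals $h(\varphi(\tau))$, because the $\xi_i$ are roots of unity. ∎

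Now let $X$ be as in Theorem 1.1, take $U=U_X$, and suppose that $\varphi(\tau)\in X$. Then $\varphi^{-1}(X)=\tau T$ for a subtorus $T\subset\mathbb G_m^p$. Put
$$\Gamma:=\{c\in\mathbb Z^p:\ t^c=1\text{ for all }t\in T\}.$$

**Lemma 2.3.** (a) *Every nonzero $c\in\Gamma$ satisfies $h(\tau^c)\ge m(K)$.*

(b) *Every nonzero $f\in R$ vanishing on $\tau T$ satisfies $h_\tau(f)\ge m(K)$.*

*Proof.* (a) Write $c=\sum_i\lambda_ib_i$ with $\lambda\in\mathbb Z^N$. The monomial $x^\lambda$ takes the constant value $\gamma:=\xi^\lambda\tau^c$ on $X$. Since $X$ is stable under $\operatorname{Gal}(\overline{\mathbb Q}/K)$, we have $\gamma\in K^\times$.

Suppose that $\gamma$ is a root of unity. Then $\tau T$ lies in the proper algebraic subgroup $\{t^{ec}=1\}$ for some integer $e\ge1$, and hence in one of its components. The image of that component under $\varphi$ is a torsion variety containing $X$ and strictly contained in $U_X$, which is impossible. Therefore $h(\tau^c)=h(\gamma)\ge m(K)$.

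(b) The identity $f(\tau t)=0$ for $t\in T$ is a nontrivial linear relation among the characters $t^a|_T$, $a\in\operatorname{Supp}f$. So two of these characters coincide: there are $a\ne a'$ in $\operatorname{Supp}f$ with $a-a'\in\Gamma$. By Lemma 2.2(b) and part (a), $h_\tau(f)\ge h(\tau^{a-a'})\ge m(K)$. ∎

## 3. Proofs of Theorem 1.1 and of Corollaries 1.2 and 1.3

We keep the notation of § 2, with $U=U_X$.

*Proof of Theorem 1.1.* Let $\zeta=\varphi(\tau)$ be any point of $X$. Since $X$ is irreducible, the obstruction degree is the degree of an irreducible hypersurface $W$ of $U$ containing $X$. Let $f\in R$ be an irreducible equation of $\varphi^{-1}(W)$.

Let $k=k(d)$ be the largest integer with $kH_W(d)<H_U(d)$. By (2),
$$\lim_{d\to\infty}\frac{k(d)}d=\lim_{d\to\infty}\frac{H_U(d)}{d\,H_W(d)}=\frac{\deg U}{p\deg W}.$$
For large $d$, take $F=gf_1\cdots f_k\in R_d$ as in Lemma 2.1. Each $f_i$ has the same support as $f$, so $h_\tau(f_i)=h_\tau(f)$. Lemmas 2.2(c), 2.2(a) and 2.3(b) give, in this order,
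$$d\,h(\zeta)\ \ge\ h_\tau(F)\ =\ h_\tau(g)+k\,h_\tau(f)\ \ge\ k\,m(K).$$
Dividing by $d$ and letting $d\to\infty$, we obtain
$$h(\zeta)\ge m(K)\,\frac{\deg U}{p\deg W}.\qquad∎$$

*Proof of Corollary 1.2.* Each inequality is trivial when the variety on its right-hand side is torsion, so we exclude that case. The first inequality follows from Theorem 1.1, (1) and $p\le N$.

If $K$ is a CM field, then $Y$ is a translate of a subtorus, stable under $\operatorname{Gal}(\overline{\mathbb Q}/K)$ and under complex conjugation. It is thus defined over the totally real field $K\cap\mathbb R$. For $\zeta\in X$ we have $\zeta\bar\zeta\in Y$ and $h(\zeta\bar\zeta)\le2h(\zeta)$, so $\hat\mu^{\rm abs}(X)\ge\frac12\hat\mu^{\rm abs}(Y)$. It remains to apply Theorem 1.1 and (1) to $Y$. ∎

*Proof of Corollary 1.3.* Here the pigeonhole principle replaces Lemma 2.1. Let $\zeta=\varphi(\tau)\in X$, and let $r:=p-n$ be the rank of $\Gamma$. The set $A_d$ has $H_U(d)$ elements. By the independence of the characters of $T$, it meets exactly $H_X(d)$ classes modulo $\Gamma$. It therefore meets at most $k^rH_X(d)$ classes modulo $k\Gamma$, for any integer $k\ge1$.

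For large $d$, let $k\geq1$ be the largest integer with $k^rH_X(d)<H_U(d)$. There are then $a\ne a'$ in $A_d$ with $a-a'=kc$ and $c\in\Gamma$. By Lemmas 2.2 and 2.3(a),
$$d\,h(\zeta)\ge h_\tau(t^a-t^{a'})\ge h(\tau^{kc})=k\,h(\tau^c)\ge k\,m(K).$$
Divide by $d$ and let $d\to\infty$. By (2),
$$h(\zeta)\ge m(K)\Big(\frac{n!\,\deg U}{p!\,\deg X}\Big)^{1/r},$$
and the corollary follows from $p!/n!\le p^r$. ∎

**Example 3.1.** Let $K$ be a number field and $p\ge1$. By Northcott's theorem, there is an $\alpha\in K^\times$, not a root of unity, with $h(\alpha)=m(K)$. Let $U\subset\mathbb G_m^{2p-1}$ be the subtorus parametrized by
$$(s,t_1,\dots,t_{p-1})\mapsto(s,\ t_1,\dots,t_{p-1},\ st_1,\dots,st_{p-1}),$$
and let $X\subset U$ be the translate of a subtorus given by $s=\alpha$.

The space $R_d$ is spanned by the monomials $s^jt^a$ with $0\le j\le d$, $a_i\ge0$ and $\sum_i a_i\le d$. Hence $H_U(d)=(d+1)\binom{d+p-1}{p-1}$ and $\deg U=p$. The variety $X$ is a hypersurface of $U$, it is not torsion, and its closure is a linear space. So $U_X=U$ and $\omega_{\overline{\mathbb Q}}(X;U)=1$.

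Theorem 1.1 then reads $\hat\mu^{\rm abs}(X)\ge m(K)$. Equality holds at the point with parameters $(\alpha,1,\dots,1)$, so the constant $1/p$ cannot be increased. Appending a coordinate equal to $1$ gives the same example in $\mathbb G_m^{2p}$. Consequently, the best constant depending only on $N$ lies between $1/N$ and $2/N$.
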